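\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\ind}{\textrm{-}\mathsf{IND}}
\newcommand{\mso}{\mathrm{MSO}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\qi}{q_{\mathrm I}}
\newcommand{\sub}{\operatorname{sub}}

\begin{document}

\title{The logical strength of McNaughton's determinisation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
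\keywords{B\"uchi automata, determinisation, unambiguous automata, uniformisation, reverse mathematics}

\begin{abstract}
Ko{\l}odziejczyk, Michalewski, Pradic and Skrzypczak showed that B\"uchi's complementation theorem is equivalent to $\Sigma^0_2$ induction over $\rca$. They asked about the strength of determinisation and of uniformisation. We show that over $\rca$ each of the following is equivalent to $\Sigma^0_2$ induction:
\begin{enumerate}
\item McNaughton's determinisation theorem, for any of the usual acceptance conditions, with or without an algorithm,
\item Arnold's theorem that B\"uchi automata can be made unambiguous,
\item the uniformisation theorem for B\"uchi automata.
\end{enumerate}
Uniformisation of \emph{total} relations is strictly weaker. It does not imply even $\Sigma^0_2$-collection, although it is equivalent to $\Sigma^0_2$ induction in the presence of either $\Sigma^0_2$-collection or Weak K\"onig's Lemma. Finally, $\rca$ proves the decidability of the depth-$4$ fragment of $\mso(\Nn,\le)$, so the known threshold $5$ is optimal.
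\end{abstract}

\maketitle

\section{Introduction}

McNaughton's theorem~\cite{McN} says that every nondeterministic B\"uchi automaton can be replaced by a deterministic automaton with a more general acceptance condition. Together with B\"uchi's complementation theorem~\cite{Buchi}, it underlies most of the theory of automata on infinite words.

The axioms needed for these results were analysed by Ko{\l}odziejczyk, Michalewski, Pradic and Skrzypczak~\cite{KMPS}. Their main theorem states that four principles are equivalent over the base theory $\rca$: induction for $\Sigma^0_2$ formulae ($\Sigma^0_2\ind$), Additive Ramsey's Theorem, complementation of B\"uchi automata, and the decidability of the depth-$n$ fragment of $\mso(\Nn,\le)$ for any fixed $n\ge5$. For determinisation they obtained one direction: it follows from $\Sigma^0_2\ind$. They asked whether the converse holds, whether $\Sigma^0_2\ind$ proves uniformisation, and more generally whether all of the theory of automata on infinite words has exactly this strength.

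The converse is not a formal consequence of the result on complementation, because the usual way of turning a deterministic automaton into a B\"uchi automaton for the complement itself uses $\Sigma^0_2\ind$. The closest previous result is due to Das~\cite[Section~9]{Das}. Using an incompleteness argument for cyclic arithmetic, he showed that certain formulations of McNaughton's theorem are unprovable in $\rca$, for any explicit primitive recursive determinisation construction. He also pointed out that it was unclear whether the formulations with different acceptance conditions, or different readings of ``infinitely often'', agree over $\rca$. In other related work, Simpson and Yokoyama~\cite{SY} studied the bounded-width forms of K\"onig's Lemma used in determinisation, and Pauly, Pradic and Sold\`a~\cite{PPS} studied the Weihrauch degree of Additive Ramsey's Theorem.

We prove the converse in a form that does not depend on the acceptance condition, and we add two further classical theorems to the list of equivalences. The terminology is explained in Section~\ref{sec:automata}.

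\begin{theorem}\label{thm:main}
The following are equivalent over $\rca$:
\begin{enumerate}
\item $\Sigma^0_2\ind$,
\item determinisation: there is an algorithm that turns each B\"uchi automaton into an equivalent deterministic Rabin automaton,
\item weak determinisation: for each B\"uchi automaton $\Aa$ over $\{0,1\}$ there is a finite deterministic transition system $\Dd$ such that whether $\Aa$ accepts a word depends only on which sets of transitions $\Dd$ meets infinitely often on that word,
\item disambiguation: each B\"uchi automaton over $\{0,1\}$ is equivalent to an unambiguous B\"uchi automaton,
\item uniformisation: each B\"uchi automaton over $\{0,1\}^2$ is uniformised by a B\"uchi automaton.
\end{enumerate}
In \textup{(2)} one may drop the algorithm, and one may replace ``Rabin'' by ``Muller'', ``Streett'' or ``parity''. In \textup{(3)--(5)} one may allow arbitrary finite alphabets.
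\end{theorem}

The implication $(1)\to(2)$ is from~\cite{KMPS}. As a theorem of ordinary mathematics, (4) is due to Arnold~\cite{Arnold}; for (5) see~\cite{Siefkes,Rabinovich}.

The question about uniformisation in~\cite{KMPS} concerns automata in which every input has at least one output. We call this restriction of (5) \emph{total uniformisation}. It is provable from $\Sigma^0_2\ind$, as was asked, but its strength is not that of $\Sigma^0_2\ind$.

\begin{theorem}\label{thm:total}
Over $\rca$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Sigma^0_2\ind$,
\item[(b)] total uniformisation together with $\Sigma^0_2$-collection,
\item[(c)] total uniformisation together with Bounded-width K\"onig's Lemma.
\end{enumerate}
However, total uniformisation alone does not imply $\Sigma^0_2$-collection over $\rca$.
\end{theorem}

Thus total uniformisation lies strictly between $\rca$ and $\rca+\Sigma^0_2\ind$, and the general question of~\cite{KMPS} has a negative answer. Our last result shows that the bound $n\ge5$ cannot be lowered.

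\begin{theorem}\label{thm:depth}
$\rca$ proves that the depth-$4$ fragment of $\mso(\Nn,\le)$ is decidable.
\end{theorem}

The reversals share one idea. If $\Sigma^0_2\ind$ fails, there is a bounded sequence of numbers without a limit inferior. We use it to schedule a chain of nested loops of a given automaton, of the kind familiar from Wagner's work~\cite{Wagner}. A deterministic automaton then cannot distinguish a word built from the even loops from a word built from the odd loops, while a suitable nondeterministic automaton can.

Sections~\ref{sec:rm} and~\ref{sec:automata} contain background, and Section~\ref{sec:words} the tools common to all the reversals. We show the equivalence of (1)--(3) in Section~\ref{sec:det}, of (1) and (4) in Section~\ref{sec:unamb}, and of (1) and (5) in Sections~\ref{sec:ind-unif} and~\ref{sec:unif-ind}. Theorem~\ref{thm:total} is proved in Sections~\ref{sec:unif-ind} and~\ref{sec:model}, and Theorem~\ref{thm:depth} in Section~\ref{sec:depth}. Section~\ref{sec:conclusion} lists some open problems.

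\section{Background on reverse mathematics}\label{sec:rm}

We refer to~\cite{Simpson} for second-order arithmetic and to~\cite{HP,Kaye} for its first-order fragments. The theory $\rca$ has $\Delta^0_1$-comprehension and $\Sigma^0_1\ind$. It proves $\Sigma^0_1$-collection, bounded $\Sigma^0_1$-comprehension, the least number principle for $\Sigma^0_1$ and $\Pi^0_1$ formulae, and the finite pigeonhole principle. It also allows definitions by primitive recursion. The scheme $\Sigma^0_2\ind$ implies bounded $\Sigma^0_2$-comprehension and $\Sigma^0_2$-collection. The latter implies that in an infinite word over a finite alphabet some letter occurs infinitely often. Neither $\Sigma^0_2$-collection nor $\wkl$ implies $\Sigma^0_2\ind$.

\subsection*{Conventions}
We write $\Nn$ for the numbers of the theory and $\omega$ for the standard numbers. Finite objects may have nonstandard size. ``Infinitely often'' means unboundedly often, and ``for almost all $t$'' means for all $t$ beyond some bound. Except in Section~\ref{sec:model}, all arguments take place in $\rca$ together with the stated hypotheses.

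\subsection*{Additive Ramsey and Bounded-width K\"onig}
\emph{Additive Ramsey's Theorem} says that a colouring $C$ of pairs by elements of a finite semigroup has an infinite homogeneous set, provided $C(i,j)C(j,l)=C(i,l)$ for all $i<j<l$. \emph{Bounded-width K\"onig's Lemma} concerns graphs on $Q\times\Nn$, with $Q$ finite, whose edges lead from level $t$ to level $t+1$. It says that a vertex at level $0$ from which there are arbitrarily long paths is the start of an infinite path. It is provable in $\wkl$. We use the following results.

\begin{theorem}[{\cite{KMPS}}]\label{thm:kmps}
$\rca+\Sigma^0_2\ind$ proves Additive Ramsey's Theorem, Bounded-width K\"onig's Lemma, complementation of B\"uchi automata, and item \textup{(2)} of Theorem~\ref{thm:main}.
\end{theorem}

\section{Background on B\"uchi automata}\label{sec:automata}

We write $\alpha[t,t')$ for the word $\alpha(t)\cdots\alpha(t'-1)$, and $v^\infty$ for $vvv\cdots$. The word of pairs $(\alpha(t),\beta(t))$ is denoted by $\alpha\otimes\beta$.

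A B\"uchi automaton $\Aa=\langle Q,\Sigma,\qi,\Delta,F\rangle$ \emph{accepts} $\alpha\in\Sigma^\Nn$ if there exists a run on $\alpha$ that starts in $\qi$ and visits $F$ infinitely often. It is \emph{unambiguous} if it has at most one accepting run on each word. Two automata are \emph{equivalent} if they accept the same words. The usual constructions for finite unions, binary intersections and projections are correct in $\rca$.

\subsection*{Transition matrices}
Call a finite path \emph{accepting} if it visits $F$ before its last position. For a finite word $v$, let $h_\Aa(v)(q,q')$ be $\star$ if there is an accepting path from $q$ to $q'$ over $v$, let it be $1$ if there is a path but no accepting one, and let it be $0$ otherwise. Then $h_\Aa$ is a homomorphism from $\Sigma^*$ into a finite monoid of matrices. In any finite monoid $M$, the element $m^{|M|!}$ is idempotent for every $m\in M$.

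Suppose that $v$ is nonempty, $N\ge1$, and $h_\Aa(v^N)$ is idempotent. By the finite pigeonhole principle,
\begin{equation}\label{eq:up}
\Aa\text{ accepts }uv^\infty\iff\exists q\ \big[h_\Aa(uv^N)(\qi,q)\ne0\ \wedge\ h_\Aa(v^N)(q,q)=\star\big].
\end{equation}
So acceptance of $uv^\infty$ is decidable and depends only on $h_\Aa(u)$ and $h_\Aa(v)$.

\subsection*{Deterministic automata}
A \emph{deterministic transition system} $\Dd$ consists of a finite set of states, an initial state and a total transition function. A set $T$ of transitions is \emph{recurrent on $\alpha$} if the run of $\Dd$ on $\alpha$ takes a transition from $T$ infinitely often. Write $\alpha\approx_\Dd\beta$ if the same sets are recurrent on $\alpha$ and on $\beta$. Item (3) of Theorem~\ref{thm:main} asks for $\Dd$ such that, whenever $\alpha\approx_\Dd\beta$, the automaton $\Aa$ accepts both words or neither.

A deterministic \emph{Rabin automaton} has in addition a list of pairs $(E_i,F_i)$ of sets of states. It accepts if for some $i$ each state of $E_i$ occurs finitely often and some state of $F_i$ occurs infinitely often. Without $\Sigma^0_2$-collection, ``each state of $E$ occurs finitely often'' may differ from ``the run eventually avoids $E$''. However, both statements are invariant under $\approx_\Dd$. So the Rabin, Streett, Muller and parity conditions are invariant under $\approx_\Dd$ in either reading. The same holds for automata with a partial transition function, after a sink state is added.

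\subsection*{Uniformisation}
Let $\Aa$ be a B\"uchi automaton over $\Sigma\times\Gamma$. Erasing the second components of the letters gives an automaton $\Aa^\exists$ over $\Sigma$, which accepts $\alpha$ exactly if $\Aa$ accepts some $\alpha\otimes\beta$. We call $\Aa$ \emph{total} if $\Aa^\exists$ accepts every word.

\begin{definition}
A B\"uchi automaton $\Bb$ \emph{uniformises} $\Aa$ if $\Aa$ accepts every word accepted by $\Bb$, and for each $\alpha$ accepted by $\Aa^\exists$ there is exactly one $\beta$ such that $\Bb$ accepts $\alpha\otimes\beta$.
\end{definition}

The formulation in~\cite{KMPS} asks for a unique $\beta$ accepted by both automata. By closure under intersection, this makes no difference.

\begin{lemma}\label{lem:binary}
Uniformisation over $\{0,1\}^2$ implies uniformisation over every finite alphabet $\Sigma\times\Gamma$. The same holds for total uniformisation.
\end{lemma}

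\begin{proof}
Fix $\ell\ge1$ and surjections from $\{0,1\}^\ell$ onto $\Sigma$ and onto $\Gamma$. Write $\mathrm{dec}$ for their blockwise extensions to infinite words, and $\mathrm{enc}$ for blockwise right inverses. Given $\Aa$, build $\Aa'$ that accepts $X\otimes Y$ exactly if $\Aa$ accepts $\mathrm{dec}(X)\otimes\mathrm{dec}(Y)$. If $\Aa$ is total, so is $\Aa'$. Let $\Bb'$ uniformise $\Aa'$. By simulating $\ell$ steps of $\Bb'$ at a time, an automaton $\Bb$ can accept $\alpha\otimes\beta$ exactly if $\Bb'$ accepts $\mathrm{enc}(\alpha)\otimes Y$ for some $Y$ with $\mathrm{dec}(Y)=\beta$. Then $\Bb$ uniformises $\Aa$.
\end{proof}

\section{Words witnessing the failure of $\Sigma^0_2\ind$}\label{sec:words}

\begin{definition}
A word $\gamma\in\{0,\ldots,k\}^\Nn$ is \emph{drifting} if for every $j$ the following holds: if $\gamma(t)\ge j$ for almost all $t$, then $\gamma(t)\ge j+1$ for almost all $t$.
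\end{definition}

The first lemma is a variant of a construction from~\cite[Section~7]{KMPS}.

\begin{lemma}\label{lem:drift}
If $\Sigma^0_2\ind$ fails, then there is a drifting word.
\end{lemma}

\begin{proof}
Let $\varphi(i)$ be $\exists x\,\forall y\,\theta(i,x,y)$ with $\theta$ bounded. Suppose that $\varphi(0)$, that $\varphi(i)$ implies $\varphi(i+1)$ for all $i$, and that $\neg\varphi(k)$. For each $i<k$ we run a counter $c_i$, starting from $0$. At time $t$, if $\neg\theta(i,c_i,y)$ for some $y\le t$, then $i$ \emph{fires} and $c_i$ is incremented. If $i$ stops firing, the final value of $c_i$ witnesses $\varphi(i)$. Conversely, $c_i$ never passes a witness of $\varphi(i)$, so if $\varphi(i)$ holds, then $c_i$ is eventually constant by $\Sigma^0_1\ind$.

Let $\gamma(t)$ be the least $i<k$ that fires at time $t$, or $k$ if there is none. Suppose $\gamma(t)\ge j$ for almost all $t$. Then $j\le k$ and every $i<j$ stops firing. So $\varphi(i)$ holds for all $i<j$, and hence $\varphi(j)$ holds. It follows that $j<k$ and that $j$ also stops firing. Thus $\gamma(t)\ge j+1$ for almost all $t$.
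\end{proof}

Given nonempty words $w_0,\ldots,w_k$ and a finite or infinite sequence $\sigma$ over $\{0,\ldots,k\}$, we write $w_\sigma$ for $w_{\sigma(0)}w_{\sigma(1)}\cdots$. The next lemma extracts finite information from an accepting run on $uw_\gamma$. It does not assume that any state occurs infinitely often.

\begin{lemma}[Two loops]\label{lem:loops}
Let $\gamma\in\{0,\ldots,k\}^\Nn$ be drifting, and let a B\"uchi automaton $\Bb$ accept $uw_\gamma$. Then there are a state $q$ and finite sequences $\pi,\sigma,\tau$ over $\{0,\ldots,k\}$ such that:
\begin{itemize}
\item $\sigma$ and $\tau$ are nonempty and $\min\sigma<\min\tau$,
\item there is a path from the initial state to $q$ over $uw_\pi$,
\item there are accepting paths from $q$ to $q$ over $w_\sigma$ and over $w_\tau$.
\end{itemize}
In particular, $\Bb$ accepts $uw_\pi w_\sigma^\infty$ and $uw_\pi w_\tau^\infty$.
\end{lemma}

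\begin{proof}
Fix an accepting run, and let $q_t$ be its state after $uw_{\gamma[0,t)}$. Let $R_t$ be the set of states reachable from $q_t$ over finite, possibly empty, products of $w_0,\ldots,w_k$. The sets $R_t$ are computable and decreasing. Choose $t_0$ with $|R_{t_0}|$ least. Then $q_{t_0}\in R_t$ for all $t\ge t_0$.

Let $m$ be the least value taken by $\gamma$ from $t_0$ on. Since $\gamma$ is drifting, there is $t_1>t_0$ with $\gamma(t)>m$ for all $t\ge t_1$. So $m$ occurs in $\gamma[t_0,t_1)$. For infinitely many $t$, the part of the run from $q_t$ to $q_{t+1}$ is accepting. By the finite pigeonhole principle there are two such indices $t'>t\ge t_1$ with $q_t=q_{t'}$. Call this state $q$, and put $\pi=\gamma[0,t)$ and $\tau=\gamma[t,t')$. Choose $\sigma'$ such that there is a path from $q$ to $q_{t_0}$ over $w_{\sigma'}$, and put $\sigma=\tau\,\sigma'\,\gamma[t_0,t)$. Then $\min\sigma\le m<\min\tau$.
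\end{proof}

\subsection*{The automaton $\Aa_k$}
For $j\le 2k+1$ let $a_j=0^j1$. A product of these words factorises into them in only one way. The \emph{rank} of a nonempty finite product is the least $j$ such that $a_j$ is one of its factors. Let $\Aa_k$ be a B\"uchi automaton over $\{0,1\}$ that accepts exactly the infinite concatenations of finite products of even rank. Its only accepting state is the initial one. From there it guesses an even number, reads a product of that rank, and returns.

\begin{lemma}\label{lem:odd}
If $x$ and $y$ are finite products of the words $a_j$ and $y$ has odd rank, then $\Aa_k$ rejects $xy^\infty$.
\end{lemma}

\begin{proof}
Let $y$ have rank $j$. In any decomposition of $xy^\infty$ into finite products, some product starts after $x$ and has $a_j$ as a factor. Its rank is $j$.
\end{proof}

\subsection*{Nested words}
Let $h\colon\{0,1\}^*\to M$ be a homomorphism into a finite monoid, and let $N=|M|!$. The \emph{nested words for $h$} are defined by downward recursion:
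\[v_{2k+2}=\varepsilon,\qquad v_j=(v_{j+1}\,a_j\,v_{j+1})^N\quad(j\le 2k+1).\]
For $j\le 2k+1$, the word $v_j$ has rank $j$ and $e_j=h(v_j)$ is idempotent. If $i\le j$, then $v_j$ is both a prefix and a suffix of $v_i$. Hence
\begin{equation}\label{eq:chain}
e_ie_j=e_{\min(i,j)}\qquad\text{for all }i,j\le 2k+1.
\end{equation}

\section{Determinisation implies $\Sigma^0_2\ind$}\label{sec:det}

The following proposition and Lemma~\ref{lem:drift} give implication $(3)\to(1)$ of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:det}
Let $\gamma\in\{0,\ldots,k\}^\Nn$ be drifting. For every deterministic transition system $\Dd$ over $\{0,1\}$ there are words $\alpha\approx_\Dd\beta$ such that $\Aa_k$ accepts $\alpha$ and rejects $\beta$.
\end{proposition}

\begin{proof}
Let $h$ send a finite word to the map it induces on the states of $\Dd$, and let $v_j$ be the nested words for $h$. Put
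\[\alpha=v_0\,v_{2\gamma(0)}\,v_{2\gamma(1)}\cdots,\qquad
\beta=v_0\,v_{2\gamma(0)+1}\,v_{2\gamma(1)+1}\cdots.\]
The word $\alpha$ is presented as a concatenation of products of even rank, so $\Aa_k$ accepts it. Suppose that $\Aa_k$ accepts $\beta$. By Lemma~\ref{lem:loops} with $u=v_0$ and $w_j=v_{2j+1}$, it accepts a word $v_0w_\pi w_\sigma^\infty$. Since $w_\sigma$ has odd rank, this contradicts Lemma~\ref{lem:odd}.

It remains to show that $\alpha\approx_\Dd\beta$. Let $s$ be the state of $\Dd$ after reading $v_0$. By~\eqref{eq:chain}, each $v_j$ leads from $s$ back to $s$. Let $T_j$ be the set of transitions on this loop. Since $v_{j+1}$ is a prefix of $v_j$, we have $T_0\supseteq T_1\supseteq\cdots\supseteq T_{2k+1}$.

Let $T$ be any set of transitions. There is $r\le2k+2$ such that $T$ meets $T_j$ exactly when $j<r$. So $T$ is non-recurrent on $\alpha$ exactly if $2\gamma(t)\ge r$ for almost all $t$, and non-recurrent on $\beta$ exactly if $2\gamma(t)+1\ge r$ for almost all $t$. The first condition clearly implies the second. The second says that $\gamma(t)\ge\lfloor r/2\rfloor$ for almost all $t$. Since $\gamma$ is drifting, it implies that $\gamma(t)\ge\lfloor r/2\rfloor+1$ for almost all $t$, which gives the first.
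\end{proof}

Implication $(1)\to(2)$ is part of Theorem~\ref{thm:kmps}. Each variant of (2) mentioned in Theorem~\ref{thm:main} implies (3), by the invariance noted in Section~\ref{sec:automata}. Conversely, $\Sigma^0_2\ind$ proves all these variants. Indeed, by bounded $\Sigma^0_2$-comprehension the set of states occurring infinitely often in a run exists, and by $\Sigma^0_2$-collection the run eventually stays in it. So the different readings of each acceptance condition agree, and a Rabin automaton is a Muller automaton. These two facts are also all that is needed for the usual translation from Muller to parity automata by latest appearance records (see~\cite{Thomas}). Finally, a parity condition is a Streett condition.

\section{Disambiguation is equivalent to $\Sigma^0_2\ind$}\label{sec:unamb}

For implication $(1)\to(4)$ of Theorem~\ref{thm:main} we check a standard construction.

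\begin{proposition}
Over $\rca$, $\Sigma^0_2\ind$ implies disambiguation over every finite alphabet.
\end{proposition}

\begin{proof}
Take an equivalent deterministic Muller automaton $\Dd$ whose initial state has no incoming transitions. The automaton $\Uu$ first simulates $\Dd$ without visiting accepting states. On a transition from $q$ to $q'$ it may choose an accepting set $P$ of $\Dd$ with $q\notin P$ and $q'\in P$. It then continues deterministically. It blocks if $\Dd$ leaves $P$, and it visits an accepting state each time $\Dd$ has once more seen all the states of $P$.

In an accepting run of $\Uu$, the set $P$ must be the set of states that $\Dd$ visits infinitely often, and the choice must be made when $\Dd$ enters $P$ for the last time. So $\Uu$ is unambiguous and accepts only words accepted by $\Dd$. If $\Dd$ accepts a word, this set and this moment exist by $\Sigma^0_2\ind$, and they give an accepting run of $\Uu$.
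\end{proof}

The next proposition gives $(4)\to(1)$. The claim in its proof is an instance of a familiar property of idempotents in unambiguous monoids of relations~\cite[Chapter~9]{BPR}.

\begin{proposition}
If there is a drifting word $\gamma\in\{0,\ldots,k\}^\Nn$, then no unambiguous B\"uchi automaton is equivalent to $\Aa_k$.
\end{proposition}

\begin{proof}
Suppose that $\Uu$ is such an automaton. Let $v_j$ be the nested words for $h_\Uu$, and let $w_j=v_{2j}$. Then $\Aa_k$, and hence $\Uu$, accepts $w_\gamma$. Lemma~\ref{lem:loops} and~\eqref{eq:chain} give a state $q$, reachable from the initial state over a product $x=w_\pi$, and numbers $m<m'$ such that
\[e_{2m}(q,q)=e_{2m'}(q,q)=\star.\]
Write $w=v_{2m}$, $v=v_{2m+1}$ and $f=e_{2m+1}$.

We claim that $f(q,q)\ne0$. Since $e_{2m}=fe_{2m}f$, there are states $p,p'$ and paths
\[q\xrightarrow{\,v\,}p\xrightarrow{\,w\,}p'\xrightarrow{\,v\,}q.\]
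Every path from $p'$ to $p$ over $vv$ extends to an accepting run on the fixed word $x\,vw\,(vv)\,wv\,w^\infty$. So there is only one such path, and its middle state is $q$. Since $f^2=f^3$, there are also paths $p'\xrightarrow{v}r\xrightarrow{v}r'\xrightarrow{v}p$ for some states $r,r'$. Since $f^2=f$, there are paths over $v$ from $r$ to $p$ and from $p'$ to $r'$. Thus both $r$ and $r'$ are middle states of paths from $p'$ to $p$ over $vv$. Hence $r=r'=q$, which proves the claim.

As $2m+1<2m'$, we have $f=e_{2m'}f$, and so $f(q,q)=\star$. Therefore $\Uu$ accepts $xv^\infty$. But $v$ has odd rank, contrary to Lemma~\ref{lem:odd}.
\end{proof}

\section{$\Sigma^0_2\ind$ implies uniformisation}\label{sec:ind-unif}

This section proves implication $(1)\to(5)$ of Theorem~\ref{thm:main}. We select the run that returns to accepting states as early as possible. The point to check is that this run exists as a set.

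\begin{proposition}\label{prop:unif}
Over $\rca$, $\Sigma^0_2\ind$ implies that every B\"uchi automaton $\Aa$ over $\Sigma\times\Gamma$ is uniformised by a B\"uchi automaton.
\end{proposition}

\begin{proof}
Order the set $\Delta$ of transitions of $\Aa$ linearly, and regard runs as words over $\Delta$. The \emph{input} of a run is the word over $\Sigma$ that it reads. A \emph{piece} is a nonempty finite path that ends in $F$ and has no intermediate state in $F$. Every accepting run splits uniquely into pieces. Order the pieces first by length and then lexicographically.

Let $\rho,\rho'$ be accepting runs with the same input. We say that $\rho'$ \emph{beats} $\rho$ if, at the first place where their sequences of pieces differ, the piece of $\rho'$ is smaller. If $\rho\ne\rho'$, then one of them beats the other. A B\"uchi automaton can recognise this relation: at the first position where the runs differ it records which transition is smaller, and then it observes which run enters $F$ first. By projection, complementation and intersection, there is an automaton $\Bb$ that accepts $\alpha\otimes\beta$ exactly if $\Aa$ has an unbeaten accepting run on $\alpha\otimes\beta$. For each $\alpha$ there is at most one such $\beta$.

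Now suppose that $\Aa^\exists$ accepts $\alpha$, and let $h=h_{\Aa^\exists}$. Call $(q,t)$ \emph{live} if $\Aa^\exists$, started in $q$, accepts $\alpha(t)\alpha(t+1)\cdots$. Additive Ramsey's Theorem gives $t_0<t_1<\cdots$ and a matrix $e$ with $h(\alpha[t_i,t_j))=e$ for all $i<j$. As in~\eqref{eq:up}, the pair $(q,t_i)$ is live exactly if $e(q,p)\ne0$ and $e(p,p)=\star$ for some $p$. An arbitrary pair $(q,t)$ is live exactly if a path over $\alpha[t,t_i)$ leads from it to a live pair at the first $t_i\ge t$. So the set of live pairs exists by $\Delta^0_1$-comprehension.

From each live pair, some piece reading the appropriate part of $\alpha$ leads to a live pair. Start from $(\qi,0)$ and always take the least such piece. This primitive recursion defines an accepting run with input $\alpha$. It is unbeaten, since every accepting run with input $\alpha$ passes through live pairs only.
\end{proof}

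\section{Uniformisation implies $\Sigma^0_2\ind$}\label{sec:unif-ind}

We now prove implication $(5)\to(1)$ of Theorem~\ref{thm:main} and the equivalences in Theorem~\ref{thm:total}. By Lemma~\ref{lem:binary}, we may use arbitrary finite alphabets.

\subsection{Loops with prescribed behaviour}
Fix a finite list of B\"uchi automata over $\Sigma$. Let $h\colon\Sigma^*\to M$ be the product of their homomorphisms, and let $N=|M|!$. Write $\alpha\sim\alpha'$ if, for every finite word $x$, each automaton in the list accepts both or neither of $x\alpha$ and $x\alpha'$. By~\eqref{eq:up}, we have $uv^\infty\sim u'v'^\infty$ whenever $h(u)=h(u')$ and $h(v)=h(v')$.

For a nonempty set $S\subseteq\Sigma$, call $z\in S^+$ \emph{minimal for $S$} if $h(z)$ is idempotent and
\[h\big((zxz)^N\big)=h(z)\qquad\text{for all }x\in S^*.\]
Such a word can be computed from $S$. Choose an idempotent $e=h(z)$ of $h(S^+)$ with $|eMe|$ least. The element $f=h((zxz)^N)$ is an idempotent of $h(S^+)$ and lies in $eMe$. So $fMf\subseteq eMe$, and equality holds by the choice of $e$. Then $e\in fMf$ gives $fe=e$, and $f\in eMe$ gives $fe=f$.

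\begin{lemma}\label{lem:anchor}
Let $S_0\supseteq\cdots\supseteq S_k$ be nonempty subsets of $\Sigma$. For $j\le k$, let $z_j$ be minimal for $S_j$ and let $x_j\in S_j^*$. Put
\[y_j=z_jz_{j+1}\cdots z_k,\qquad u=y_0,\qquad w_j=(x_jy_j)^N,\qquad \zeta_j=z_0\cdots z_{j-1}z_j^\infty.\]
Then $uw_\pi w_\tau^\infty\sim\zeta_{\min\tau}$ for all finite sequences $\pi,\tau$ over $\{0,\ldots,k\}$ with $\tau$ nonempty.
\end{lemma}

\begin{proof}
Write $y_j=z_jy'$, where $y'\in S_j^*$. Then $y_jw_j=(z_jy'x_j)^Nz_jy'$. Since $h(z_j)$ is idempotent and $z_j$ is minimal,
\[h(y_jw_j)=h\big((z_jy'x_jz_j)^N\big)\,h(y')=h(y_j).\]
As $y_j$ is a suffix of $u$, we get $h(uw_j)=h(u)$ for every $j$. Hence $h(uw_\pi)=h(u)$ for every $\pi$.

Let $j=\min\tau$ and $z=z_j$. We may rotate $\tau$ so that it begins with $j$, moving the part before $j$ into $\pi$. By the previous paragraph, we may then take $\pi$ to be empty. Now $uw_\tau^\infty$ has the form $z_0\cdots z_{j-1}\,zx\,(zx')^\infty$ with $x,x'\in S_j^*$. Moreover,
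\[(zx')^\infty\sim(zzx')^\infty=z\big((zx'z)^N\big)^\infty\sim z^\infty\]
and
\[zx\,z^\infty=(zxz)\,z^\infty\sim(zxz)\big((zxz)^N\big)^\infty=\big((zxz)^N\big)^\infty\sim z^\infty.\]
Together these give $uw_\tau^\infty\sim\zeta_j$.
\end{proof}

\subsection{Choosing a recurring letter}

\begin{proposition}\label{prop:letter}
Over $\rca$, uniformisation implies $\Sigma^0_2\ind$. So does total uniformisation together with $\Sigma^0_2$-collection.
\end{proposition}

\begin{proof}
Suppose that $\gamma\in\{0,\ldots,k\}^\Nn$ is drifting, and let $\Sigma=\Gamma=\{0,\ldots,k\}$. Let $\Aa$ accept $\alpha\otimes\beta$ exactly if $\beta=i^\infty$ for a letter $i$ that occurs infinitely often in $\alpha$. Under $\Sigma^0_2$-collection, $\Aa$ is total. So either hypothesis gives an automaton $\Bb$ that uniformises $\Aa$.

For $i\le k$, let $\Bb_i$ accept $\alpha$ exactly if $\Bb$ accepts $\alpha\otimes i^\infty$. If some letter occurs infinitely often in $\alpha$, then exactly one $\Bb_i$ accepts $\alpha$. We call this $i$ the \emph{value} of $\alpha$; it occurs infinitely often in $\alpha$.

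We apply Lemma~\ref{lem:anchor} to the list $\Bb_0,\ldots,\Bb_k$, with all $x_j$ empty. Start with $S_0=\Sigma$. Given $S_j$, take $z_j$ minimal for $S_j$, let $c_j$ be the value of $\zeta_j$, and put $S_{j+1}=S_j\setminus\{c_j\}$. This recursion is effective by~\eqref{eq:up}. Since $c_j$ occurs in $z_j$, it belongs to $S_j$. So $|S_j|=k+1-j$, and $c_0,\ldots,c_k$ are pairwise distinct.

Every $w_j$ contains $z_k$, so some letter occurs infinitely often in $uw_\gamma$. Hence some $\Bb_i$ accepts $uw_\gamma$. By Lemma~\ref{lem:loops}, it also accepts words $uw_\pi w_\sigma^\infty$ and $uw_\pi w_\tau^\infty$ with $\min\sigma<\min\tau$. Lemma~\ref{lem:anchor} now gives $c_{\min\sigma}=i=c_{\min\tau}$, a contradiction.
\end{proof}

\subsection{Predicting the next occurrence}

\begin{proposition}\label{prop:predict}
Over $\rca$, total uniformisation and Bounded-width K\"onig's Lemma together imply $\Sigma^0_2\ind$.
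\end{proposition}

\begin{proof}
Suppose again that $\gamma\in\{0,\ldots,k\}^\Nn$ is drifting. Let $\Sigma=\{0,\ldots,k\}^2$, and say that the letter $(j,c)$ has \emph{level} $j$. Let $\Gamma$ be the set of functions from $\{0,\ldots,k\}$ to itself. Let $\Aa$ accept $\alpha\otimes\beta$ exactly if, whenever $\alpha(t)=(j,c)$,
\[\beta(t)(j)=c\qquad\text{and}\qquad\beta(t+1)(i)=\beta(t)(i)\ \text{ for all }i\ne j.\]
Thus $\beta(t)(i)$ predicts the next letter of level $i$, and it stays constant if there is no such letter. For any $\alpha$, we can satisfy these constraints up to any given position by working backwards. Bounded-width K\"onig's Lemma, applied after adding a root, shows that $\Aa$ is total. Let $\Bb$ uniformise $\Aa$.

For $i,c\le k$, let $\Bb_{i,c}$ accept $\alpha$ exactly if $\Bb$ accepts some $\alpha\otimes\beta$ with $\beta(t)(i)=c$ for almost all $t$. We apply Lemma~\ref{lem:anchor} to the list of these automata. Let $S_j$ consist of the letters of level at least $j$, and let $z_j$ be minimal for $S_j$. If $i<j$, then $\zeta_j$ has only finitely many letters of level $i$. So there is exactly one $c=d(i,j)$ such that $\Bb_{i,c}$ accepts $\zeta_j$. For each $i$ choose
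\[c_i\in\{0,\ldots,k\}\setminus\{d(i,j)\mid i<j\le k\},\]
and let $x_i$ be the one-letter word $(i,c_i)$.

The automaton $\Bb^\exists$ accepts $uw_\gamma$. Take $q,\pi,\sigma,\tau$ from Lemma~\ref{lem:loops}, and let $i=\min\sigma$, $j=\min\tau$ and $t=|uw_\pi|$. Lifting the three paths to $\Bb$, we find words $\beta,\beta'$ with $\beta(t)=\beta'(t)$ such that $\Bb$ accepts
\[(uw_\pi w_\tau^\infty)\otimes\beta\qquad\text{and}\qquad(uw_\pi w_\tau w_\sigma^\infty)\otimes\beta'.\]
The word $w_i$ begins with $x_i$, and no $w_l$ with $l>i$ contains a letter of level $i$. So in the second input, the first letter of level $i$ from position $t$ on is $(i,c_i)$. Hence $\beta(t)(i)=\beta'(t)(i)=c_i$. The first input has no letter of level $i$ from position $t$ on, so $\beta(t')(i)=c_i$ for all $t'\ge t$. Thus $\Bb_{i,c_i}$ accepts $uw_\pi w_\tau^\infty$. By Lemma~\ref{lem:anchor} it accepts $\zeta_j$, and so $c_i=d(i,j)$. This contradicts the choice of $c_i$.
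\end{proof}

This completes the proof of Theorem~\ref{thm:main}. In Theorem~\ref{thm:total}, item (a) implies (b) and (c) by Theorem~\ref{thm:kmps} and Proposition~\ref{prop:unif}. The converses are Propositions~\ref{prop:letter} and~\ref{prop:predict}.

\section{Total uniformisation does not imply $\Sigma^0_2$-collection}\label{sec:model}

In this section we prove the last assertion of Theorem~\ref{thm:total}. We use a model in which every set is computable and every program is the limit of one of $\omega$ many sequences of guesses. In such a model, an automaton can be total only if a standard number of attempts to build a run suffices. A standard number of attempts can then be compared without induction.

\subsection{The model}
Take a nonstandard model of true first-order arithmetic and a nonstandard element $a$ of it. Let $K$ consist of the elements that are $\Sigma_2$-definable from $a$. By results of Paris and Kirby~\cite{PK} (see~\cite[Chapter~10]{Kaye}), $K$ is a $\Sigma_2$-elementary substructure that satisfies $\Sigma_1$ induction but not $\Sigma_2$-collection. In particular, all true $\Pi_2$ sentences hold in $K$, and each element of $K$ is $\Sigma_2$-definable from $a$ within $K$.

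Let $\Ss$ be the family of subsets of $K$ that are $\Delta_1$-definable with parameters. Then $(K,\Ss)$ is a model of $\rca$~\cite[Section~IX.1]{Simpson} in which $\Sigma^0_2$-collection fails. Every function in $\Ss$ is computed by a program with an index in $K$. We will prove the following.

\begin{proposition}\label{prop:model}
Total uniformisation holds in $(K,\Ss)$.
\end{proposition}

\begin{lemma}\label{lem:guess}
There is a function $g\colon K^2\to K$ in $\Ss$ with the following property: for every $e\in K$ there is $i\in\omega$ such that $g(i,t)=e$ for almost all $t\in K$.
\end{lemma}

\begin{proof}
Let $\theta_i(x,y,z,a)$ be the $i$-th bounded formula in these variables, evaluated by the primitive recursive truth definition for bounded formulae. Let $g(i,t)$ be the first component of the least pair $\langle x,y\rangle\le t$ such that $\forall z\le t\,\theta_i(x,y,z,a)$, or $0$ if there is no such pair. Given $e$, choose a standard $i$ such that $\exists y\,\forall z\,\theta_i$ defines $e$. There is a least pair satisfying $\forall z\,\theta_i$, and its first component is $e$. By $\Sigma_1$-collection, all smaller pairs are refuted by some common stage.
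\end{proof}

\subsection{A game with tokens}
Let $\Aa$ be a B\"uchi automaton over $\Sigma\times\Gamma$, and let $h=h_{\Aa^\exists}$. We define a game $G_n(\Aa)$ on a finite arena, played by Adam and Eve. It combines two known devices: building several runs in parallel, as for explorable automata~\cite{HK}, and summarising a lookahead by two monoid elements, as in delay games~\cite{HKT}.

A position consists of a matrix $H$ and, for each \emph{token} $i<n$, a triple $(q_i,Y_i,Z_i)$ of a state and two matrices. Initially all states are $\qi$ and all matrices are $h(\varepsilon)$. In each round $t=1,2,\ldots$, Adam chooses a letter $\alpha(t-1)\in\Sigma$, and $H$ and all the $Z_i$ are multiplied on the right by $h(\alpha(t-1))$. Then Eve chooses one of the following moves for each token.
\begin{description}
\item[Wait] The triple is unchanged.
\item[Restart] The triple becomes $(\qi,H,h(\varepsilon))$.
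\item[Advance] Eve chooses a state $q'$ with $Y_i(q_i,q')\ne0$, and the triple becomes $(q',Z_i,h(\varepsilon))$. The advance is a \emph{success} if the entry $Y_i(q_i,q')$ was $\star$.
\end{description}
A token \emph{wins} if it has finitely many restarts and infinitely many successes. Eve wins if some token wins.

After round $t$ we have $H=h(\alpha[0,t))$, $Y_i=h(\alpha[l_i,r_i))$ and $Z_i=h(\alpha[r_i,t))$, where the markers $l_i,r_i$ evolve as follows. Initially both are $0$. A restart in round $t$ changes $(l_i,r_i)$ to $(0,t)$, and an advance changes it to $(r_i,t)$.

Suppose that token $i$ wins. Let $t_0$ be the round of its last restart, or $0$ if there is none. Let $t_1<t_2<\cdots$ be the rounds of its later advances, and let $p_1,p_2,\ldots$ be the states chosen in them. Put $t_{-1}=0$ and $p_0=\qi$. Then for all $j\ge1$,
\begin{equation}\label{eq:segments}
h\big(\alpha[t_{j-2},t_{j-1})\big)(p_{j-1},p_j)\ne0,
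\end{equation}
and this entry is $\star$ for infinitely many $j$. In particular, $\Aa^\exists$ accepts $\alpha$.

A finite-memory strategy of either player determines a finite graph. Its vertices are the reachable pairs of a position and a memory state, and its edges are the rounds consistent with the strategy. Call a nonempty closed walk in this graph \emph{good} if some token has a success and no restart on it. Call a finite-memory strategy \emph{certified} if it belongs to Eve and all nonempty closed walks are good, or if it belongs to Adam and none is good. Being certified is a primitive recursive property, as it suffices to inspect the strongly connected sets of edges.

By the B\"uchi--Landweber theorem~\cite{BL}, in a game on a finite arena with a Muller condition one of the players has a winning finite-memory strategy. Such a strategy is certified, since a closed walk can be repeated forever. So the sentence
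\begin{center}
``for all $\Aa$ and $n$, one of the players has a certified strategy in $G_n(\Aa)$''
\end{center}
is a true $\Pi_2$ sentence, and it holds in $K$. From now on we work in $(K,\Ss)$.

\begin{lemma}\label{lem:eve}
Let $c\in K$ be nonstandard. Eve has a strategy in $G_c(\Aa)$ that belongs to $\Ss$ and wins every play in $\Ss$ in which Adam's word is accepted by $\Aa^\exists$.
\end{lemma}

\begin{proof}
The strategy may use unbounded memory. In round $t$, Eve restarts token $i$ if $g(i,t)\ne g(i,t-1)$. Otherwise she runs the program $g(i,t)$ on input $r_i$ for $t$ steps. If it returns a state to which the token may advance, she advances to it. If not, she waits.

Let $\rho\in\Ss$ be an accepting run of $\Aa^\exists$ on Adam's word, viewed as a sequence of states, and let $e$ be a program for $\rho$. By Lemma~\ref{lem:guess}, there is $i\in\omega$, hence $i<c$, such that $g(i,t)=e$ for almost all $t$. So token $i$ has finitely many restarts, and it uses the program $e$ from round $t_0$ on, with $t_0$ as above. By induction on the rounds from $t_0$ on, we have $q_i=\rho(l_i)$. Hence the advance to $\rho(r_i)$ is always legal, and it is made once $t$ is large enough for the computation to halt. So the token advances infinitely often, and the corresponding intervals $[l_i,r_i)$ cover all positions. Each interval in which $\rho$ visits $F$ gives a success.
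\end{proof}

\begin{lemma}\label{lem:standard}
If $\Aa$ is total, then Eve has a certified strategy in $G_n(\Aa)$ for some $n\in\omega$.
\end{lemma}

\begin{proof}
Suppose not. Then Adam has a certified strategy in $G_n(\Aa)$ for every $n\in\omega$. This is a $\Sigma_1$ property of $n$. By $\Sigma_1$ induction it does not define $\omega$, so Adam has a certified strategy in $G_c(\Aa)$ for some nonstandard $c$.

Play it against the strategy of Lemma~\ref{lem:eve}. The play is defined by primitive recursion, so it belongs to $\Ss$. Since $\Aa$ is total, some token wins. By the finite pigeonhole principle, two of its successes after the last restart begin at the same vertex of the graph of Adam's strategy. The closed walk between these two moments is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Let $\Aa$ be total, and fix $n\in\omega$ and a certified strategy of Eve in $G_n(\Aa)$. Each word $\alpha\in\Ss$ determines a play, which a deterministic transition system can simulate.

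We first show that some token wins this play. Consider the $2n$ events ``token $i$ restarts'' and ``token $i$ has a success''. Since $n$ is standard, we can split them into those that occur infinitely often and the rest, and the rest stop occurring after some common round. Cut the remainder of the play into consecutive nonempty finite intervals, each containing all the events of the first kind. Two of the cut points are at the same vertex. The closed walk between them is good, and exactly the events of the first kind occur on it. So some token wins. Since $n$ is standard, there is a least winning token $i$.

Take the numbers $t_j$ and states $p_j$ associated with this token. For each $j\ge1$, let $x=\alpha[t_{j-2},t_{j-1})$, and take the lexicographically least $y\in\Gamma^{|x|}$ such that
\[h_\Aa(x\otimes y)(p_{j-1},p_j)=h(x)(p_{j-1},p_j).\]
Let $\beta_\alpha$ be the concatenation of these words $y$. By~\eqref{eq:segments} and the sentence following it, $\Aa$ accepts $\alpha\otimes\beta_\alpha$.

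It remains to recognise the words $\alpha\otimes\beta_\alpha$ by a B\"uchi automaton. We take a union over $i<n$. The condition ``$i$ is the least winning token'' is a positive Boolean combination, of standard size, of conditions saying that an event occurs finitely or infinitely often. So a B\"uchi automaton can check it.

We intersect this automaton with one that checks the output. For fixed states $p_{j-1},p_j$, the finite words $x\otimes y$ with $y$ chosen as above form a regular language. The second automaton simulates the play and guesses $t_0$. It verifies that $t_0$ is $0$ or a restart of token $i$, and that there is no later restart. At the start of the segment $[t_{j-2},t_{j-1})$ it guesses $p_j$, and it checks that the segment belongs to the appropriate regular language. It keeps the guess until round $t_j$, where it compares it with Eve's choice. Only boundedly many guesses are stored at a time. The automaton accepts if infinitely many segments are confirmed.

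The resulting automaton accepts $\alpha\otimes\beta$ exactly if $\beta=\beta_\alpha$, so it uniformises $\Aa$.
\end{proof}

This completes the proof of Theorem~\ref{thm:total}.

\begin{remark}
The same model shows that the finiteness of $\Dd$ is essential in Theorem~\ref{thm:main}(3). The strategy of Lemma~\ref{lem:eve} is a computable deterministic transition system with infinitely many states. With the Rabin condition ``some token wins'', which has $c$ pairs, it is equivalent to $\Aa^\exists$ in $(K,\Ss)$. So determinisation into such systems does not imply $\Sigma^0_2$-collection.
\end{remark}

\section{$\rca$ proves decidability at depth $4$}\label{sec:depth}

We use the notion of depth and the truth definitions of~\cite[Section~3]{KMPS}. Negations are pushed to the atoms, and the depth of a formula is the maximal number of alternating $\exists/\vee$ and $\forall/\wedge$ blocks on a branch of its syntax tree. The atoms are $x\le y$, $x=y$ and $x\in X$. We write $\sub_\ell(\alpha)$ for the set of scattered subwords of $\alpha$ of length at most $\ell$. It exists by bounded $\Sigma^0_1$-comprehension.

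\begin{lemma}\label{lem:normal}
Provably in $\rca$, every $\mso$ sentence of depth at most $4$ is effectively equivalent to a Boolean combination of statements
\begin{equation}\label{eq:normal}
\exists\alpha\in\Sigma^\Nn\ \forall\beta\in\Gamma^\Nn\ \ \sub_\ell(\alpha\otimes\beta)\in\Ff,
\end{equation}
where $\Sigma,\Gamma$ are finite alphabets and $\Ff$ is a finite family of sets of words.
\end{lemma}

\begin{proof}
Up to negation, the outermost block is of type $\exists/\vee$. Rearranging quantifiers and connectives within each block, as in~\cite[Section~6]{KMPS}, we obtain a disjunction of sentences
\[\exists\bar X\bar x\ \forall\bar Y\bar y\ \bigwedge_b\bigvee_c\ \exists\bar Z\bar z\ \bigwedge_d\ \forall\bar W\bar w\ \lambda_{bcd},\]
where the $\lambda_{bcd}$ are literals.

Each formula $\forall\bar W\bar w\,\lambda_{bcd}$ is equivalent to a literal, a truth value, or a statement of the form $v=0$, $V=\emptyset$ or $V=\Nn$. A variable $Z$ from $\bar Z$ then occurs only in conjuncts of the form $v\in Z$, $v'\notin Z$, $Z=\emptyset$ and $Z=\Nn$. These conjuncts are either plainly contradictory, or satisfiable exactly if all the corresponding inequalities $v\ne v'$ hold. This eliminates $\bar Z$. The remaining statements $V=\emptyset$ and $V=\Nn$ do not involve $\bar z$, and they are negations of existential formulae. We replace the constant $0$ by a new variable $x_0$ in $\bar x$ and add the conjunct $\forall z\,(x_0\le z)$. The part of the sentence after $\forall\bar Y\bar y$ is now a Boolean combination of existential first-order formulae.

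Code the values of $\bar X\bar x$ by a word $\alpha$ and those of $\bar Y\bar y$ by a word $\beta$, representing numbers by singletons. Being a singleton is also a Boolean combination of existential first-order properties. Finally, the truth value in $\alpha\otimes\beta$ of an existential first-order sentence with at most $\ell$ variables can be computed from $\sub_\ell(\alpha\otimes\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
By Lemma~\ref{lem:normal}, it suffices to decide~\eqref{eq:normal}. For a set $P$ of words over $\Sigma\times\Gamma$ and a letter $d$, let $P\cdot d=P\cup\{vd\mid v\in P,\ |v|<\ell\}$. Then $\sub_\ell(vd)=\sub_\ell(v)\cdot d$. Along an infinite word these sets increase, so they are eventually constant by $\Sigma^0_1\ind$. For $u\in\Sigma^*$, define
\[R(u)=\{\sub_\ell(u\otimes y)\mid y\in\Gamma^{|u|}\},\qquad
\Lambda(P)=\{a\in\Sigma\mid\exists b\in\Gamma\ \ P\cdot(a,b)=P\}.\]
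The set $R(ua)$ is determined by $R(u)$ and $a$. Say that $v\in\Sigma^+$ \emph{disturbs} $R$ if for each $P\in R\setminus\Ff$ it contains a letter outside $\Lambda(P)$.

We claim that~\eqref{eq:normal} holds exactly if there are $u$ and $v$ such that $R(uv)=R(u)$ and $v$ disturbs $R(u)$. This is a decidable property of the finite graph formed by the sets $R(u)$, so the claim proves the theorem.

Let $\alpha$ witness~\eqref{eq:normal}, and let $P\in R(\alpha[0,t))\setminus\Ff$. Some letter of $\alpha$ from position $t$ on lies outside $\Lambda(P)$, since otherwise we could compute a word $\beta$ with $\sub_\ell(\alpha\otimes\beta)=P$. By $\Sigma^0_1$-collection, for each $t$ there is $t'>t$ such that $\alpha[t,t')$ disturbs $R(\alpha[0,t))$. Iterating this and applying the finite pigeonhole principle gives $u$ and $v$.

Conversely, given $u$ and $v$, let $\alpha=uv^\infty$, and let $\beta$ be arbitrary. The set $P=\sub_\ell(\alpha\otimes\beta)$ is attained on a prefix of length $|uv^m|$ for some $m$. So $P\in R(uv^m)=R(u)$, and all letters of $v$ lie in $\Lambda(P)$. Since $v$ disturbs $R(u)$, we conclude that $P\in\Ff$.
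\end{proof}

\begin{remark}
One may prefer not to count the connectives inside the innermost quantifiers, a variant also mentioned in~\cite{KMPS}. The threshold is then exactly $4$. On the one hand, a sentence of depth $3$ in that sense has depth at most $4$ in ours, once its quantifier-free parts are put into disjunctive or conjunctive normal form. On the other hand, let $\chi_k$ say that there are sets $X_0=\emptyset,X_1,\ldots,X_k,X_{k+1}=\Nn$ such that
\[\bigwedge_{i\le k}\forall x\,\big(\exists y\,(x\le y\wedge y\in X_i)\ \vee\ \exists z\,\forall y\,(y\le z\vee y\notin X_{i+1})\big).\]
This sentence has depth $5$ in our sense and $4$ in the variant sense. Clearly $\chi_0$ is false, and $\chi_{k+1}$ implies $\chi_k$, by omitting $X_1$. As in~\cite[Section~7]{KMPS}, decidability and $\Sigma^0_1\ind$ then show that every $\chi_k$ is false. But a drifting word $\gamma$ over $\{0,\ldots,k\}$ gives the witnesses $X_i=\{t\mid\gamma(t)<i\}$ for $\chi_k$.
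\end{remark}

\section{Conclusions and further work}\label{sec:conclusion}

Combining Theorem~\ref{thm:main} with~\cite{KMPS}, we see that complementation, determinisation, disambiguation and uniformisation of B\"uchi automata all have the strength of $\Sigma^0_2\ind$ over $\rca$. The same holds for decidability at depth $n$ exactly when $n\ge5$. Total uniformisation is an exception. Its hypothesis, that every input has an output, can be so restrictive in a model without $\Sigma^0_2$-collection that the conclusion holds there.

This settles two of the three specific questions at the end of~\cite{KMPS}. We have not addressed the third, which heads the following list.
\begin{itemize}
\item What is needed to develop the Wagner hierarchy?
\item Is total uniformisation equivalent over $\rca$ to a natural principle that does not mention automata?
\item Do the equivalences of Theorem~\ref{thm:main} hold over the weaker base theory $\rca^*$, which lacks $\Sigma^0_1\ind$?
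\end{itemize}

\end{document}
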